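\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inj}{\mathrm{inj}}

\begin{document}
\title[Homotopical Stable Ranks of Pullbacks]{Sharp Formulas for the Homotopical Stable Ranks of Pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the general and connected stable ranks of a pullback $B\oplus_D C$ of C*-algebras, turning estimates of Vaidyanathan into equalities and weakening his surjectivity hypothesis. We deduce the optimal upper bound for the general stable rank. We also show that his hypothesis $K_1(D)=0$ is necessary for every $D$ of finite stable rank, and we determine which values greater than one the ranks in a pullback diagram can take simultaneously.
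\end{abstract}

\maketitle

Rieffel \cite{rieffel} attached three stable ranks to a unital C*-algebra: the topological stable rank $tsr$, the connected stable rank $csr$, and the general stable rank $gsr$. The first behaves like a dimension. The other two are homotopy invariants \cite{nistor,nica}, and they measure the onset of stability in K-theory \cite{rieffel2,xue}.

Since many algebras are built by gluing, one wants to know these ranks for a pullback $A=B\oplus_DC$ of unital C*-algebras,
\begin{equation}\label{eq:pb}
\xymatrix{A\ar[r]^{\alpha}\ar[d]_{\beta} & B\ar[d]^{\delta}\\ C\ar[r]^{\gamma} & D.}
\end{equation}
Suppose for the moment that $\gamma$ or $\delta$ is surjective, and write $\T D=C(\T)\otimes D$. Brown and Pedersen \cite[Theorem 4.1]{brown} proved that $tsr(A)\le\max\{tsr(B),tsr(C)\}$. For the homotopical ranks, Vaidyanathan \cite[Theorem 0.1]{vaid} proved
\begin{align}
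gsr(A)&\le\max\{csr(B),csr(C),gsr(\T D)\},\label{eq:V1}\\
csr(A)&\le\max\{csr(B),csr(C),csr(\T D)\},\label{eq:V2}\\
gsr(A)&\le\max\{gsr(B),gsr(C),gsr(\T D)\}\quad\text{if }K_1(D)=0.\label{eq:V3}
\end{align}
He also refined the last terms. In particular, $gsr(\T D)$ may be replaced by $\inj_0(D)$, the least $n$ such that $\pi_0U_r(D)\to K_1(D)$ is injective for all $r\ge n-1$. Nirbhay and Vaidyanathan \cite{nv} applied these estimates to $C(X)$-algebras, and Kawamura \cite{kawamura} studied related results for Banach algebras of continuous functions. To our knowledge, the estimates themselves have not been improved.

In this paper we replace them by equalities and find out how far they can be strengthened. In place of surjectivity, we assume only that
\begin{equation}\label{eq:sum}
\delta(B)+\gamma(C)=D.
\end{equation}

To state the results, let $K_1^r(R)$ be the image of $U_r(R)$ in $K_1(R)$, and put
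\[
\kappa(R)=\min\{n\ge gsr(R):K_1^{n-1}(R)=K_1(R)\}.
\]
Then $gsr\le\kappa\le csr$, and both gaps can be arbitrarily large. For the diagram \eqref{eq:pb}, put
\[
H^r=\delta_*K_1^r(B)+\gamma_*K_1^r(C),\qquad H=\delta_*K_1(B)+\gamma_*K_1(C).
\]
We define two numbers.
\begin{itemize}
\item $\mu$ is the least $n\ge1$ such that, for all $r\ge n-1$, every $h\in U_r(D)$ with $[h]\in H$ is homotopic to some $\delta(b)\gamma(c)$ with $b\in U_r(B)$ and $c\in U_r(C)$.
\item $\lambda$ is the least $n\ge1$ such that $\pi_1Lg_m(D)=\delta_*\pi_1Lg_m(B)\cdot\gamma_*\pi_1Lg_m(C)$ for all $m\ge n$, where $Lg_m$ is the space of unimodular columns of length $m$.
\end{itemize}

\begin{thm}\label{thm:A}
For a pullback satisfying \eqref{eq:sum},
\begin{align*}
\mu\le gsr(A)&\le\max\{gsr(B),gsr(C),\mu\}\le\max\{gsr(A),\kappa(D)\},\\
\lambda\le csr(A)&\le\max\{csr(B),csr(C),\lambda\}\le\max\{csr(A),csr(D)\}.
\end{align*}
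Thus the middle inequality is an equality whenever its right side exceeds $\kappa(D)$, respectively $csr(D)$. If $r+1\ge\max\{gsr(B),gsr(C),\inj_0(D)\}$, then the isomorphism classes of stably free $A$-modules of rank $r$ are in bijection with the group $(K_1^r(D)\cap H)/H^r$.
\end{thm}

Theorems \ref{thm:gsr} and \ref{thm:csr} give exact formulas that hold without any proviso. They contain \eqref{eq:V1}--\eqref{eq:V3}, and also the formula for suspensions in \cite[Theorem 0.2]{vaid}. They lead to the following improvement of \eqref{eq:V1}.

\begin{thm}\label{thm:B}
For a pullback satisfying \eqref{eq:sum},
\begin{align*}
gsr(A)&\le\max\{\kappa(B),\kappa(C),\inj_0(D)\},\\
\kappa(A)&\le\max\{\kappa(B),\kappa(C),\kappa(\T D)\}.
\end{align*}
The first estimate is optimal for each individual algebra, in the following sense. For every $D$, there is a pullback with $B\simeq C\simeq\C$ and $gsr(A)=\inj_0(D)$. For every $R$ with $\kappa(R)\ge3$, there is a pullback with $B=R\oplus\C$, $C\simeq\C$, $csr(\T D)\le2$ and $gsr(A)=\kappa(R)$.
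\end{thm}

The most natural improvement of \cite{vaid} would be to drop the hypothesis $K_1(D)=0$ from \eqref{eq:V3}. This is impossible even for finite CW-complexes, where $gsr(A)$ can be arbitrarily large while the right side equals $1$ (Example \ref{ex:moore}). In fact, the hypothesis is necessary for each $D$ separately.

\begin{thm}\label{thm:C}
Fix $D$ with $csr(\T D)<\infty$, for instance with $tsr(D)<\infty$, and consider all pullbacks over $D$ satisfying \eqref{eq:sum}.
\begin{enumerate}
\item The inequality in \eqref{eq:V3} holds for all of them if and only if $K_1(D)=0$. If $K_1(D)\neq0$, then $gsr(A)$ is unbounded among those with $gsr(B)\le\max\{\kappa(D),2\}$ and $C\simeq\C$.
\item Finiteness of $gsr(B)$ and $gsr(C)$ always implies finiteness of $gsr(A)$ if and only if $K_1(D)$ is finitely generated.
\end{enumerate}
The counterexamples may be chosen with $\gamma$ surjective.
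\end{thm}

Finally, we show that the converse inequalities in Theorem \ref{thm:A} are the only ones that were missing.

\begin{thm}\label{thm:D}
Ten elements of $\{2,3,\dots,\infty\}$ are the general and connected stable ranks of $A,B,C,D,\T D$, for some pullback satisfying \eqref{eq:sum}, if and only if they satisfy \eqref{eq:V1}, \eqref{eq:V2},
\begin{equation}\label{eq:conv}
\begin{split}
\max\{gsr(B),gsr(C)\}&\le\max\{gsr(A),csr(D)\},\\
\max\{csr(B),csr(C)\}&\le\max\{csr(A),csr(D)\},
\end{split}
\end{equation}
and the trivial inequalities $gsr\le csr$, $gsr(D)\le gsr(\T D)$ and $csr(D)\le csr(\T D)$. The algebras may then be chosen separable and of type I, with $\gamma$ and $\delta$ both surjective.
\end{thm}

Two points remain open. We do not know whether the finiteness assumption in Theorem \ref{thm:C} can be removed, and Theorem \ref{thm:D} does not treat the value $1$.

Like \cite{vaid}, we rely on Milnor's patching construction \cite{milnor}. The subgroup $H$ appears in R{\o}rdam's work on the topological stable rank of pullbacks \cite[Proposition 6.5]{rordam}. Condition \eqref{eq:sum}, together with density of one of the images, is used by Bradd and Higson \cite{bradd} in the K-theory of Banach algebras. Example \ref{ex:dense} shows that \eqref{eq:sum} cannot be weakened to density of the sum.

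\section{Preliminaries}

\subsection{Stable Ranks}
For a unital C*-algebra $A$, let $Lg_m(A)$ be the set of columns $a\in A^m$ with $a^*a$ invertible. Its base point is the last standard column $e_m$.

\begin{defn}
The rank $gsr(A)$ is the least $n\ge1$ such that $GL_m(A)$ acts transitively on $Lg_m(A)$ for all $m\ge n$. The rank $csr(A)$ is the least $n\ge1$ such that $Lg_m(A)$ is connected for all $m\ge n$. Throughout, the minimum of the empty set is $\infty$.
\end{defn}

Let $U_m(A)$ be the unitary group of $M_m(A)$, trivial for $m=0$, and let $U_m^0(A)$ be its identity component. Put $V_m(A)=\{v\in A^m:v^*v=1\}$. Polar decomposition retracts $GL_m(A)$ onto $U_m(A)$ and $Lg_m(A)$ onto $V_m(A)$, and both are deformation retractions. We write $\sim_h$ for homotopy and $\sim$ for Murray--von Neumann equivalence.

Every path $\omega$ in $V_m(A)$ has the form
\begin{equation}\label{eq:lift}
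\omega(t)=w(t)\omega(0),\qquad w\text{ a path in }U_m(A),\quad w(0)=1.
\end{equation}
To see this, put $p=\omega\omega^*$, choose a path of unitaries $w'$ from $1$ with $p(t)=w'(t)p(0)w'(t)^*$, and take $w(t)=\omega(t)\omega(0)^*+w'(t)(1-p(0))$. Applying \eqref{eq:lift} to the algebras $C(Z,A)$, with $Z$ compact, shows that unital surjections induce Serre fibrations on $V_m$. It also shows that the last column map $U_m(A)\to V_m(A)$ is a Serre fibration, so there is an exact sequence
\begin{equation}\label{eq:les}
\pi_1U_{m-1}(A)\to\pi_1U_m(A)\to\pi_1V_m(A)\to\pi_0U_{m-1}(A)\to\pi_0U_m(A)\to\pi_0V_m(A).
\end{equation}

Call $v\in V_m(A)$ \emph{completable} if it is the last column of a unitary, or equivalently if $1-vv^*\sim1_{m-1}$. This depends only on the component of $v$. Call a projection $p$ over $A$ \emph{stably free of rank $r$} if $p\oplus1_s\sim1_{r+s}$ for some $s$. Then $gsr(A)\le n$ if and only if every element of $V_m(A)$ is completable for all $m\ge n$. Cancelling one copy of $1$ at a time, this holds if and only if every stably free projection of rank $r\ge n-1$ is equivalent to $1_r$.

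By \eqref{eq:les}, $gsr(A)\le\kappa(A)\le csr(A)$. Since $V_m(\T A)$ is the free loop space of $V_m(A)$, we have $csr(\T A)\le n$ if and only if $V_m(A)$ is connected and simply connected for all $m\ge n$.

\begin{rem}\label{rem:facts}
We use the following known facts. Here $J^+$ is obtained by adjoining a new unit to $J$. See \cite{nica} for (1)--(3).
\begin{enumerate}
\item Both $gsr$ and $csr$ are homotopy invariant, and $csr\le tsr+1$. If $gsr(A)=1$, then $A$ is finite.
\item For $gsr$ and $csr$, the rank of a finite direct sum is the maximum of the ranks of the summands. The rank of an inductive limit is at most the lower limit of the ranks.
\item For an ideal $J$ of $A$, $csr(A)\le\max\{csr(J^+),csr(A/J)\}$. Also, $csr(C(X))\le\lceil\dim X/2\rceil+1$.
\item If $J$ is stable, then $csr(J^+)\le2$ \cite{nistor,sheu}.
\item $gsr(\T A)=\max\{gsr(A),\inj_0(A)\}$ \cite[Theorem 0.2]{vaid}, and $tsr(\T A)\le tsr(A)+1$ \cite{rieffel}.
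\end{enumerate}
\end{rem}

The next lemma is a form of the K-stability of stable algebras \cite{thomsen}.

\begin{lemma}\label{lem:stable}
If $J$ is stable and $m\ge2$, then $V_m(J^+)\to V_m(\C)=\Sp^{2m-1}$ is a weak homotopy equivalence. Hence $csr(\T(J^+))$, $\kappa(J^+)$ and $\inj_0(J^+)$ are at most $2$, and $\pi_1U_r(J^+)\to K_0(J^+)$ is onto for all $r\ge1$.
\end{lemma}
\begin{proof}
Let $\Phi(J)$ be the fibre over $e_m$. It is connected, because $V_m(J^+)$ is connected and the sphere is simply connected. The same applies to the stable algebra $C_0(\R^k)\otimes J$, so $\pi_k\Phi(J)=\pi_0\Phi(C_0(\R^k)\otimes J)=0$. The remaining claims follow from \eqref{eq:les} and Bott periodicity.
\end{proof}

\subsection{Notational Conventions}
We write $\simeq$ for homotopy equivalence and $\K$ for the compact operators. A $*$-homomorphism $\phi$ has a unital extension $\phi^+$ to the unitizations. If $R$ is unital, then $R^+\cong R\oplus\C$ has the same ranks and the same groups $K_1^r$ as $R$.

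Let $\delta:B\to D$ be unital. Its \emph{mapping cylinder} is the algebra $\{(b,f)\in B\oplus C([0,1],D):f(0)=\delta(b)\}\simeq B$, which maps onto $D$ by $(b,f)\mapsto f(1)$. Its \emph{mapping cone} $M(\delta)$ is the pullback \eqref{eq:pb} with
\[
C=\{f\in C([0,1],D):f(1)\in\C1\}\simeq\C,\qquad\gamma(f)=f(0).
\]
Replacing $B$ by the mapping cylinder makes both maps surjective, and does not change $M(\delta)$ up to isomorphism.

\section{Homotopical Stable Ranks of Pullbacks}

In this section we fix a pullback \eqref{eq:pb} satisfying \eqref{eq:sum}. Applying $M_r(\cdot)$ or $C(Z,\cdot)$, with $Z$ compact, gives another such pullback. For $C(Z,\cdot)$, this holds because a surjection of Banach spaces has a continuous section. The following lemma takes the place of lifting unitaries along a surjection.

\begin{lemma}\label{lem:factor}
The component of $h\in U_r(D)$ is $\delta(U_r^0(B))\,h\,\gamma(U_r^0(C))$.
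\end{lemma}
\begin{proof}
First let $h=1$, and put $O=\delta(U_r^0(B))\gamma(U_r^0(C))$. The smooth map
\[
(x,y)\mapsto-i\log(e^{i\delta(x)}e^{i\gamma(y)})
\]
takes a neighbourhood of $0$ in $M_r(B)_{sa}\oplus M_r(C)_{sa}$ to $M_r(D)_{sa}$. Its derivative at $0$ is $(x,y)\mapsto\delta(x)+\gamma(y)$, which is onto. By Graves' theorem \cite{graves}, its image contains a neighbourhood of $0$. So $O$ contains all unitaries within some distance $\epsilon>0$ of $1$. Now $O$ is an orbit of the isometric action $(b,c)\cdot w=\delta(b)w\gamma(c)^*$, so it contains the $\epsilon$-ball about each of its points. Thus $O$ is open, closed and connected, and $O=U_r^0(D)$.

For general $h$, write $k=h\oplus h^*\in U_{2r}^0(D)$ as $\delta(b)\gamma(c)$. Then
\[
\delta(M_{2r}(B))+k\gamma(M_{2r}(C))k^*=\delta(b)\big(\delta(M_{2r}(B))+\gamma(M_{2r}(C))\big)\delta(b)^*=M_{2r}(D).
\]
Compressing to the upper left corner gives $\delta(M_r(B))+h\gamma(M_r(C))h^*=M_r(D)$. The first part, applied to $\delta$ and $h\gamma(\cdot)h^*$, yields $U_r^0(D)=\delta(U_r^0(B))h\gamma(U_r^0(C))h^*$. Multiply on the right by $h$.
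\end{proof}

\begin{lemma}\label{lem:MV}
Let $Y$ stand for $U_m$ or $V_m$.
\begin{enumerate}
\item If $x\in Y(B)$ and $y\in Y(C)$ satisfy $\delta(x)\sim_h\gamma(y)$, then there is $v\in Y(A)$ with $\alpha(v)\sim_hx$ and $\beta(v)\sim_hy$.
\item There is a surjection $\partial$ from $\pi_1Y(D)$ onto the set of components of $Y(A)$ that lie over the base components of $Y(B)$ and $Y(C)$. Its fibres are the double cosets of $\delta_*\pi_1Y(B)$ and $\gamma_*\pi_1Y(C)$. It commutes with the inclusions $U_m\to U_{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widetilde Y$ be the space of triples $(x,\omega,y)$, where $x\in Y(B)$, $y\in Y(C)$, and $\omega$ is a path in $Y(D)$ from $\delta(x)$ to $\gamma(y)$. Identify $Y(A)$ with the triples in which $\omega$ is constant. With $\widetilde Y$ in place of $Y(A)$, both statements are the usual description of the components of a homotopy pullback, where $\partial[\omega]$ is the component of $(*,\omega,*)$. So it suffices to show that $\pi_0Y(A)\to\pi_0\widetilde Y$ is bijective.

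Regard a map $Z\to\widetilde Y$, with $Z$ compact, as a single triple $(x,\omega,y)$ over the algebras $C(Z,\cdot)$. Write $\omega(t)=w(t)\delta(x)$ as in \eqref{eq:lift}. Lemma \ref{lem:factor}, applied over $C([0,1]\times Z,\cdot)$ with $B$ and $C$ interchanged, gives paths of unitaries $b,c$ with $w(t)=\gamma(c(t))^*\delta(b(t))$. Multiplying them on the left by $b(0)^*$ and $c(0)^*$, we may assume that $b(0)=1$ and $c(0)=1$. Then
\[
s\mapsto\big(b(s)x,\ t\mapsto\gamma(c(s))\,\omega(s+(1-s)t),\ c(s)y\big)
\]
deforms the given map into $Y(A)$. A point of $Z$ that starts in $Y(A)$ stays in $Y(A)$. Taking $Z$ to be a point gives surjectivity, and taking $Z=[0,1]$ gives injectivity.
\end{proof}

\subsection{General Stable Rank}
We first check that Milnor patching \cite[\S2]{milnor} remains valid under \eqref{eq:sum}. A projection $p$ over $A$ has \emph{type} $h\in U_r(D)$ if there are matrices $s$ over $B$ and $t$ over $C$ with
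\[
s^*s=1_r,\quad ss^*=\alpha(p),\quad t^*t=1_r,\quad tt^*=\beta(p),\quad\gamma(t)=\delta(s)h.
\]
If $\alpha(p)\sim1_r$ and $\beta(p)\sim1_r$, then $p$ has a type, namely $\delta(s)^*\gamma(t)$ for any choice of $s$ and $t$.

\begin{prop}\label{prop:patch}
Every $h\in U_r(D)$ is the type of a projection $p_h$. Projections of types $h,h'\in U_r(D)$ are equivalent if and only if $h'\in\delta(U_r(B))\,h\,\gamma(U_r(C))$. Moreover, $p_h$ is stably free of rank $r$ if and only if $[h]\in H$.
\end{prop}
\begin{proof}
Write $h\oplus h^*=\delta(b)\gamma(c)$ by Lemma \ref{lem:factor}. Let $s$ and $t$ consist of the first $r$ columns of $b^*$ and $c$. Then $\gamma(t)=\delta(s)h$, so $p_h=(ss^*,tt^*)$ has type $h$.

Let $p,p'$ have types $h,h'$, witnessed by $s,t$ and $s',t'$. Partial isometries from $\alpha(p)$ to $\alpha(p')$ are exactly the matrices $s'bs^*$ with $b\in U_r(B)$. Those from $\beta(p)$ to $\beta(p')$ are the matrices $t'ct^*$ with $c\in U_r(C)$. Such a pair defines a matrix over $A$ if and only if
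\[
\delta(s')\delta(b)\delta(s)^*=\delta(s')h'\gamma(c)h^*\delta(s)^*,
\]
that is, if and only if $\delta(b)h=h'\gamma(c)$. This proves the second claim.

Finally, $p_h\oplus1_k$ has type $h\oplus1_k$, and $1_{r+k}$ has type $1_{r+k}$. So $p_h$ is stably free of rank $r$ if and only if $h\oplus1_k\in\delta(U_{r+k}(B))\gamma(U_{r+k}(C))$ for some $k$. These sets are unions of components by Lemma \ref{lem:factor}, so the condition is equivalent to $[h]\in H$.
\end{proof}

Call $(x,y)\in V_m(B)\times V_m(C)$ \emph{compatible} if $\delta(x)\sim_h\gamma(y)$. Let $\mu'$ be the least $n\ge1$ such that, for all $m\ge n$, both members of every compatible pair are completable.

\begin{thm}\label{thm:gsr}
We have $gsr(A)=\max\{\mu,\mu'\}$, and
\[
\mu'\le\max\{gsr(B),gsr(C)\}\le\max\{gsr(A),\kappa(D)\}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:factor} and Proposition \ref{prop:patch}, $\mu\le n$ if and only if every stably free $p_h$ of rank $r\ge n-1$ is equivalent to $1_r$. Hence $\mu\le gsr(A)$. By Lemma \ref{lem:MV}(1), $\mu'\le gsr(A)$.

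Conversely, let $m\ge\max\{\mu,\mu'\}$ and $v\in V_m(A)$, and put $p=1-vv^*$. Since $\alpha(v)$ and $\beta(v)$ are completable, $p$ has a type in $U_{m-1}(D)$. Since $p$ is stably free of rank $m-1$, we get $p\sim1_{m-1}$. This proves the formula.

The first inequality is clear. For the second, let $m\ge\max\{gsr(A),\kappa(D)\}$ and $x\in V_m(B)$. Then $\delta(x)=we_m$ for some $w\in U_m(D)$. As $K_1^{m-1}(D)=K_1(D)$, we can multiply $w$ on the right by an element of $U_{m-1}(D)\oplus1$ and so assume that $[w]=0$. By Lemma \ref{lem:factor}, $w\oplus1_k=\delta(b)\gamma(c)$ for some $k$ and some unitaries $b,c$. Let $y=x\oplus1_k$ and $e=e_m\oplus1_k$. Then $\delta(b^*y)=\gamma(ce)$, so $z=(b^*y,ce)$ is an isometric $(m+k)\times(1+k)$ matrix over $A$. The projection $1-zz^*$ is stably free of rank $m-1$, hence equivalent to $1_{m-1}$. Applying $\alpha$ gives $1-xx^*\sim1_{m-1}$. Thus $gsr(B)\le\max\{gsr(A),\kappa(D)\}$, and $C$ is treated in the same way.
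\end{proof}

\begin{cor}\label{cor:group}
\begin{enumerate}
\item If $r+1\ge\mu$, then $K_1^r(D)\cap H=H^r$.
\item If $r+1\ge\max\{gsr(B),gsr(C),\inj_0(D)\}$, then equivalence classes of stably free projections of rank $r$ over $A$ are in bijection with $(K_1^r(D)\cap H)/H^r$.
\item If $H^{n-1}=H$, then $gsr(A)\le\max\{gsr(B),gsr(C),\inj_0(D),n\}$. In particular, $gsr(A)\le\max\{\kappa(B),\kappa(C),\inj_0(D)\}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from the definition of $\mu$. In (2), each such projection has a type in $U_r(D)$. So the classes correspond to the double cosets of those $h$ with $[h]\in H$. Double cosets are unions of components, and $\pi_0U_r(D)\cong K_1^r(D)$, which gives (2). In (3), the group in (2) vanishes for $r\ge n-1$.
\end{proof}

Taking $n=1$ in (3) gives \eqref{eq:V3}. Unlike $gsr$, the rank $\kappa$ satisfies the same inequality with no hypothesis on $K_1(D)$.

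\begin{thm}\label{thm:kappa}
$\kappa(A)\le\max\{\kappa(B),\kappa(C),\kappa(\T D)\}$.
\end{thm}
\begin{proof}
Assume that the right side is finite, and call it $r+1$. Then $\inj_0(D)\le r+1$ by Remark \ref{rem:facts}(5), so $gsr(A)\le r+1$ by Corollary \ref{cor:group}(3). It remains to show that $[u]\in K_1^r(A)$ for every $u\in U_N(A)$, $N\ge r$.

Choose $b\in U_r(B)$ and $c\in U_r(C)$ with $[b]=[\alpha(u)]$ and $[c]=[\beta(u)]$. Then $\delta(b)\sim_h\gamma(c)$ in $U_r(D)$, so Lemma \ref{lem:MV}(1) gives $u'\in U_r(A)$ with $\alpha(u')\sim_hb$ and $\beta(u')\sim_hc$. After dividing $u$ by $u'$ and enlarging $N$, we may assume that $\alpha(u)$ and $\beta(u)$ are homotopic to $1$. The component of $u$ is then $\partial[\ell]$ for a based loop $\ell$ in $U_N(D)$.

Since $K_1^r(\T D)=K_1(\T D)$, after enlarging $N$ again, $\ell$ is freely homotopic to a loop in $U_r(D)$. Dividing each loop in this homotopy by its value at the base point makes the homotopy based. As $\partial$ commutes with stabilization, $[u]\in K_1^r(A)$.
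\end{proof}

\begin{rem}
Let $X$ be a pointed compact space. Take $B=R$ and $D=C(X,R)$, and let $C$ be the algebra of $R$-valued functions on the reduced cone of $X$. Then $A=C(\Sigma X,R)$ and $\mu'\le gsr(R)\le gsr(A)$. Replacing $h$ by $h\,h(x_0)^*$ shows that $\mu$ is the number $\inj_X(R)$ of \cite{vaid}. So Theorem \ref{thm:gsr} contains the formula $gsr(C(\Sigma X)\otimes R)=\max\{gsr(R),\inj_X(R)\}$.
\end{rem}

\subsection{Connected Stable Rank}
Let $\lambda'$ be the least $n\ge1$ such that, for all $m\ge n$, both members of every compatible pair are homotopic to $e_m$.

\begin{thm}\label{thm:csr}
We have $csr(A)=\max\{\lambda,\lambda'\}$ and $\lambda\le csr(\T D)$. Moreover,
\[
\lambda'\le\max\{csr(B),csr(C)\}\le\max\{csr(A),csr(D)\}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:MV}, $V_m(A)$ is connected if and only if every compatible pair lies in the base components and $\pi_1V_m(D)$ consists of a single double coset. This is the formula. If $m\ge csr(\T D)$, then $\pi_1V_m(D)=0$, which bounds $\lambda$. The bound on $\lambda'$ is clear.

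Finally, suppose that $V_m(A)$ and $V_m(D)$ are connected. Then every pair $(x,y)$ is compatible, so $V_m(B)$ and $V_m(C)$ are connected by Lemma \ref{lem:MV}(1).
\end{proof}

Theorems \ref{thm:gsr} and \ref{thm:csr} and Corollary \ref{cor:group}(2) prove Theorem \ref{thm:A}.

\section{Optimality of the Estimates}

\subsection{The Upper Bound}
For a unital $R$, let $\iota:R\to R\otimes\K$ be the corner embedding, and put $\widehat R=M(\iota^+)$. The next proposition, together with Corollary \ref{cor:group}(3), Theorem \ref{thm:kappa} and Lemma \ref{lem:stable}, proves Theorem \ref{thm:B}. Its first part is essentially known \cite{xue,vaid}.

\begin{prop}\label{prop:hat}
\begin{enumerate}
\item The mapping cone $A$ of $\C\to D$ has $gsr(A)=\inj_0(D)$ and $csr(A)=\lambda$.
\item $\max\{gsr(\widehat R),2\}=\max\{\kappa(R),2\}$.
\item $K_1(\widehat R)=0$, and $V_m(\widehat R)\to V_m(R^+)$ is a weak homotopy equivalence for $m\ge2$.
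\end{enumerate}
\end{prop}
\begin{proof}
In (1), all the spaces $U_m$ and $V_m$ over $B$ and $C$ are connected. So $\mu'=\lambda'=1$ and $H=0$, whence $\mu=\inj_0(D)$.

For (2), put $D=(R\otimes\K)^+$. The inequality $\le$ follows from Corollary \ref{cor:group}(3) and Lemma \ref{lem:stable}. Conversely, suppose that $n=\max\{gsr(\widehat R),2\}$ is finite. Since $\kappa(D)\le2$, Theorem \ref{thm:gsr} gives $gsr(R)\le n$ and $\mu\le n$. Here $K_1^{n-1}(D)=K_1(D)=H$, so Corollary \ref{cor:group}(1) gives $\iota_*K_1^{n-1}(R)=K_1(D)$. As $\iota_*$ is an isomorphism, $\kappa(R)\le n$.

For (3), the Mayer--Vietoris sequence gives $K_1(\widehat R)=0$, since $\iota^+$ induces isomorphisms in K-theory. The map $V_m(\widehat R)\to V_m(R^+)$ is a pullback of the Serre fibration $V_m(C)\to V_m(D)$. The latter is a weak homotopy equivalence by Lemma \ref{lem:stable}, because $C\simeq\C$.
\end{proof}

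\subsection{The Hypothesis $K_1(D)=0$}
To prove Theorem \ref{thm:C}, we need algebras of small general stable rank that reach a given class in $K_1(D)$, but only through large matrices. We begin with a commutative model.

\begin{lemma}\label{lem:space}
For each $N\ge1$, there are a compact metrizable space $X$ with $gsr(C(X))=1$ and a surjective homomorphism $\chi:K_1(C(X))\to\Z$ that vanishes on $K_1^{N-1}(C(X))$.
\end{lemma}
\begin{proof}
We build a tower of closed connected manifolds $U(N)=X_0\leftarrow X_1\leftarrow\cdots$. Each $X_{i+1}$ is the unitary frame bundle of a stably trivial complex vector bundle $\xi_i$ of positive rank on $X_i$, so $\xi_i$ becomes trivial on $X_{i+1}$. There are only countably many isomorphism classes of bundles on each $X_i$. By a diagonal enumeration, we may arrange that every stably trivial bundle of positive rank on every $X_i$ pulls back to some $\xi_k$.

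Let $X=\varprojlim X_i$. A stably trivial bundle on $X$ comes from a stably trivial bundle on some $X_i$, and is therefore trivial. Hence $gsr(C(X))=1$.

Recall that $H^*(U(n);\Z)$ is an exterior algebra on primitive classes $x_1,x_3,\dots,x_{2n-1}$, compatibly with the inclusions of unitary groups. Let $\xi_i$ have rank $r$. A trivialization of $\xi_i\oplus\C^s$ defines a map $X_{i+1}\to U(r+s)$ whose restriction to each fibre is a translate of the inclusion $U(r)\subset U(r+s)$. This inclusion is surjective in cohomology. By the Leray--Hirsch theorem, $H^*(X_{i+1};\Z)$ is a free $H^*(X_i;\Z)$-module with a basis containing $1$. So $H^{2N-1}(X_i;\Z)\to H^{2N-1}(X_{i+1};\Z)$ is split injective.

It follows that there is a homomorphism
\[
\varphi:\check H^{2N-1}(X;\Z)=\varinjlim H^{2N-1}(X_i;\Z)\to\Z
\]
that takes the value $1$ on $x_{2N-1}\in H^{2N-1}(X_0;\Z)$. For $u:X\to U(n)$ with $n\ge N$, put $\chi[u]=\varphi(u^*x_{2N-1})$. This is additive because $x_{2N-1}$ is primitive. It is zero if $u$ takes values in $U(N-1)$, and it is $1$ on the projection $X\to U(N)$.
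\end{proof}

The next lemma realizes a map between $K_1$-groups by a unital homomorphism, while keeping control of the general stable rank.

\begin{lemma}\label{lem:glue}
Let $R$ be unital, let $S$ be any C*-algebra, and let $J$ be stable. Let $\phi:R\to J$ and $\psi:S\to J$ be $*$-homomorphisms. Suppose that $\phi_*$ is an isomorphism on $K_1$, and put $\theta=\phi_*^{-1}\psi_*:K_1(S^+)\to K_1(R)$. Then there is a unital $*$-homomorphism $\pi:P\to R$ such that
\[
gsr(P)\le\max\{\kappa(R),gsr(S^+),2\},\qquad\pi_*K_1(P)=\theta K_1(S^+),
\]
and $\pi_*K_1^r(P)\subset\theta K_1^r(S^+)$ for all $r$.
\end{lemma}
\begin{proof}
Let $P$ be the pullback over $J^+$ of $R^+$ and the mapping cylinder of $\psi^+$. Let $\pi$ be the composite $P\to R^+=R\oplus\C\to R$. For this pullback, $H^r=K_1(J^+)=H$ when $r\ge\kappa(R)-1$. So Corollary \ref{cor:group}(3) and Lemma \ref{lem:stable} give the bound on $gsr(P)$.

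Identify the K-theory of the cylinder with that of $S^+$. Every unitary $u$ over $P$ satisfies $\pi_*[u]=\theta\beta_*[u]$, which gives the inclusions $\subset$. Conversely, for $z\in K_1(S^+)$, the pair $(\theta z,z)$ comes from $K_1(P)$ by Lemma \ref{lem:MV}(1).
\end{proof}

\begin{prop}\label{prop:filtration}
Let $y_1,y_2,\dots$ be any sequence in $K_1(D)$. There is a unital $\delta:B\to D$ such that $gsr(B)\le\max\{\kappa(D),2\}$ and
\[
\delta_*K_1(B)=\langle y_1,y_2,\dots\rangle,\qquad\delta_*K_1^r(B)\subset\langle y_1,\dots,y_r\rangle\quad\text{for all }r.
\]
\end{prop}
\begin{proof}
Fix $N$, and take $X$ and $\chi$ from Lemma \ref{lem:space}. Let $\mathcal Q$ be the Calkin algebra. The unilateral shift defines a homomorphism $C(\T)\to\mathcal Q$ that identifies $K_1(\mathcal Q)$ with $K_1(C(\T))=\Z$. By the universal coefficient theorem of Brown--Douglas--Fillmore theory \cite[\S16.3]{blackadar}, every homomorphism $K_1(C(X))\to K_1(\mathcal Q)$ is induced by a $*$-homomorphism $C(X)\to\mathcal Q$. We may therefore apply Lemma \ref{lem:glue} with $R=C(\T)$, $S=C(X)$, $J=\mathcal Q\otimes\K$ and $\theta=\chi$. Since $\kappa(C(\T))=2$, we obtain $\pi_N:P_N\to C(\T)$ with $gsr(P_N)\le2$, such that $(\pi_N)_*$ is onto and vanishes on $K_1^{N-1}(P_N)$.

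Represent each $y_N$ by a unitary matrix over $D$, and place these matrices in mutually orthogonal corners of $D\otimes\K$. Composing the resulting maps $C(\T)\to D\otimes\K$ with the $\pi_N$ gives a $*$-homomorphism $\psi$ from the $c_0$-sum $S=\bigoplus_NP_N$ to $D\otimes\K$. The algebra $S^+$ is the inductive limit of the algebras $P_1\oplus\dots\oplus P_k\oplus\C$. Hence $gsr(S^+)\le2$ and $K_1(S^+)=\bigoplus_NK_1(P_N)$, and $K_1^r(S^+)\subset\bigoplus_NK_1^r(P_N)$. Now apply Lemma \ref{lem:glue} with $R=D$, $J=D\otimes\K$ and $\phi$ the corner embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The hypothesis makes $\kappa(D)$, $\inj_0(D)$ and $gsr(\T D)$ finite. If $K_1(D)=0$, then \eqref{eq:V3} follows from Corollary \ref{cor:group}(3). If $K_1(D)$ is finitely generated, then so is $H$. In that case $H^{n-1}=H$ for some $n$, and the same corollary shows that finiteness of $gsr$ is preserved.

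For the converses, let $A=M(\delta)$ with $\delta$ as in Proposition \ref{prop:filtration}. Then $H=\langle y_1,y_2,\dots\rangle$ and $H^r\subset\langle y_1,\dots,y_r\rangle$. If $r\ge\kappa(D)-1$ and $H^r\ne H$, then $K_1^r(D)\cap H\neq H^r$. So Corollary \ref{cor:group}(1) gives $gsr(A)\ge\mu>r+1$.

If $K_1(D)\ne0$, fix any $N\ge\kappa(D)$, and let $y_N$ be the only nonzero term of the sequence. Then $H^{N-1}=0\ne H$, so $gsr(A)>N$. If $K_1(D)$ is not finitely generated, choose $y_{r+1}\notin\langle y_1,\dots,y_r\rangle$ for all $r$. Then $gsr(A)=\infty$.
\end{proof}

\subsection{The Possible Values}
For $k\ge2$, let $Z_k$ be the inverse limit of $\Sp^k\leftarrow\Sp^k\leftarrow\cdots$ along based maps of degrees $2,3,4,\dots$. Let $Y$ be a unitary group or a complex Stiefel manifold. Then, naturally in $Y$,
\begin{equation}\label{eq:rational}
\pi_iC(Z_k,Y)\cong\pi_i(Y)\oplus(\pi_{i+k}(Y)\otimes\Q)\qquad(i\ge0).
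\end{equation}
Indeed, evaluation at the base point is a split fibration. The $i$-th homotopy group of its fibre is the direct limit of $\pi_{i+k}(Y)$ under multiplication by $2,3,4,\dots$.

By \cite{serre}, $\pi_n(\Sp^{2m-1})\otimes\Q$ is $\Q$ for $n=2m-1$ and zero otherwise. Consequently $\pi_n(U(r))\otimes\Q$ is $\Q$ for odd $n\le2r-1$ and zero otherwise. On rational homotopy groups, $U(r)\to U(r+1)$ is injective and $U(r)\to\Sp^{2r-1}$ is surjective.

\begin{lemma}\label{lem:atoms}
Fix $j\ge2$, and put $E=C(Z_{2j-1})$ and $F=C(Z_{2j-2})$. The following table is correct, where $m$ ranges over integers $\ge2$ and a dash denotes a rank $\le2$.
\[
\begin{array}{c|cc|cccc}
R&\pi_0V_m(R)\ne0&\pi_1V_m(R)\ne0&gsr(R)&csr(R)&gsr(\T R)&csr(\T R)\\\hline
E&m=j&\text{never}&-&j+1&-&j+1\\
F&\text{never}&m=j&-&-&-&j+1\\
\widehat E&m=j&\text{never}&j+1&j+1&j+1&j+1\\
\widehat F&\text{never}&m=j&-&-&j+1&j+1
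\end{array}
\]
\end{lemma}
\begin{proof}
The first two columns follow from \eqref{eq:rational} and Proposition \ref{prop:hat}(3). They determine the two $csr$ columns.

By \eqref{eq:rational}, for $R=E$ and $R=F$ all the maps $\pi_0U_m(R)\to\pi_0V_m(R)$ are surjective, and all the maps $\pi_0U_r(R)\to\pi_0U_{r+1}(R)$ are injective. So $gsr(R)=\inj_0(R)=gsr(\T R)=1$. The group $K_1^r(E)$ is $0$ for $r<j$ and $\Q$ for $r\ge j$. Thus $\kappa(E)=j+1$, and Proposition \ref{prop:hat}(2) gives $gsr(\widehat E)=j+1$.

Since $gsr\le csr$, it only remains to show that $\inj_0(\widehat F)\ge j+1$. As $K_1(\widehat F)=0$, it suffices to show that $U_{j-1}(\widehat F)$ is disconnected. Put $D=(F\otimes\K)^+$. If $U_{j-1}(\widehat F)$ were connected, then by Lemma \ref{lem:MV}(2), $\pi_1U_{j-1}(D)$ would be generated by the images of $\pi_1U_{j-1}(F^+)=\Z^2$ and $\pi_1U(j-1)=\Z$. But by Lemma \ref{lem:stable}, this group maps onto $K_0(D)=\Z^2\oplus\Q$, which is not finitely generated.
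\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Necessity follows from Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:csr}. For sufficiency, denote the ten ranks by the symbols $g_A,c_A,\dots,g_T,c_T$, where $T=\T D$. For $j\ge2$, consider the mapping cones $A=M(\delta)$ of the following maps. We claim that the listed ranks equal $j+1$, and that all the others are at most $2$.
\[
\begin{array}{r|l|l}
&\delta:B\to D&\text{ranks equal to }j+1\\\hline
1&\mathrm{id}:F\to F&c_T\\
2&\mathrm{id}:\widehat F\to\widehat F&g_T,c_T\\
3&\mathrm{id}:E\to E&c_B,c_D,c_T\\
4&\C\to E&c_D,c_T\\
5&\C\to\widehat E&g_D,c_D,g_T,c_T\\
6&\C\to F&c_A,c_T\\
7&\C\to\widehat F&g_A,c_A,g_T,c_T\\
8&\text{a character }E\to\C&c_A,c_B\\
9&\text{a character }\widehat E\to\C&g_A,c_A,g_B,c_B\\
10&\iota^+:E^+\to(E\otimes\K)^+&g_A,c_A,c_B\\
11&\text{the projection }\widehat E\to E^+&g_B,c_B,c_D,c_T
\end{array}
\]
The ranks of $B$, $D$ and $T$ come from Lemmas \ref{lem:stable} and \ref{lem:atoms}, and $C\simeq\C$. It remains to consider $A$.
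\begin{itemize}
\item In rows 1--3, $A\simeq\C$.
\item In rows 4--7, use Proposition \ref{prop:hat}(1) and Lemma \ref{lem:atoms}.
\item In rows 8 and 9, $A\simeq B$, and in row 10, $A=\widehat E$.
\item In row 11, $V_m(B)\to V_m(D)$ is a weak homotopy equivalence for $m\ge2$, so $\lambda,\lambda'\le2$.
\end{itemize}
This proves the claim. Using mapping cylinders, we make both maps surjective in every row. We also allow the mirror image of each row, in which $B$ and $C$ are interchanged.

Now take ten numbers as in the theorem, and let $S_j$ be the set of symbols whose prescribed value is at least $j+1$. Every symbol in $S_j$ belongs to a row, or a mirror row, whose listed symbols all lie in $S_j$.
\begin{itemize}
\item For $c_T,g_T,c_D,g_D$, the trivial inequalities allow rows 1, 2, 4, 5 respectively.
\item For $c_A$, \eqref{eq:V2} allows row 6, row 8 or its mirror.
\item For $g_A$, \eqref{eq:V1} allows row 7, row 10 or its mirror.
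\item For $c_B$, \eqref{eq:conv} allows row 8 or row 3. For $g_B$, it allows row 9 or row 11. The symbols $c_C,g_C$ are symmetric.
\end{itemize}

Collect, for all $j\ge2$, the diagrams whose listed symbols lie in $S_j$. Add the diagram in which all four algebras are the Toeplitz algebra $\mathcal T$ and all maps are identities. Its ten ranks equal $2$, because $\mathcal T$ and $\T\mathcal T$ are infinite, and are extensions of $C(\T)$ and $C(\T^2)$ by stable ideals.

Form the $c_0$-sum of these countably many diagrams and adjoin a unit. The result is a pullback of separable type I algebras with both maps surjective. Each of its ten ranks is the supremum of the corresponding ranks of the summands. This follows from Remark \ref{rem:facts}(2), since each summand is a direct summand, and the whole is the inductive limit of the finite sums with a copy of $\C$ added (of $C(\T)$ in the case of $T$). By construction, these suprema are the prescribed values.
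\end{proof}

\section{Examples and Calculations}

\subsection{Commutative C*-algebras}
Our first example shows that \eqref{eq:V3} fails without its hypothesis in the most classical setting.

\begin{ex}\label{ex:moore}
For every odd prime $p$, there are finite CW-complexes $X_0\subset X_1$ such that the mapping cone $A$ of the restriction map $B=C(X_1)\to D=C(X_0)$ satisfies
\[
gsr(B)=gsr(C)=gsr(\T D)=1,\qquad gsr(A)=p+3.
\]
\end{ex}
\begin{proof}
We use the following results of Serre \cite{serre}, localized at $p$. For $r\le p$, $U(r)$ is equivalent to $\Sp^1\times\Sp^3\times\dots\times\Sp^{2r-1}$. For odd $n\ge3$ and $0<k<4p-6$, the group $\pi_{n+k}(\Sp^n)$ vanishes unless $k=2p-3$. In that case it is $\Z/p$, generated by a suspension of an element $\alpha_1\in\pi_{2p}(\Sp^3)$ of order $p$. Together with Bott periodicity, this gives the following for all $r$, after localization at $p$:
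\begin{enumerate}
\item[(a)] $\pi_4U(r)=0$, and $\pi_3U(r)$ and $\pi_{2p+1}U(r)$ are torsion-free;
\item[(b)] composition with $\Sigma^2\alpha_1$ maps $\pi_5U(r)$ onto $\pi_{2p+2}U(r)$.
\end{enumerate}
For (b) with $r=p+1$, note that $\pi_{2p+2}U(p)\to\pi_{2p+2}U(p+1)$ is onto at $p$, since $\pi_{2p+2}(\Sp^{2p+1})=\Z/2$.

Let $P=\Sp^1\cup_pe^2$ and $Y=\Sp^3\cup_{\alpha_1}e^{2p+1}$, and put $X_0=\Sp^3\wedge P$ and $X_1=Y\wedge P$. Then $A\simeq C(X)$, where $X=X_1/X_0=\Sp^{2p+1}\wedge P$. For a pointed finite complex $W$, the Puppe sequence gives an exact sequence of based homotopy sets
\[
[\Sigma W,U(r)]\xrightarrow{p}[\Sigma W,U(r)]\to[W\wedge P,BU(r)]\to[W,U(r)]\xrightarrow{p}[W,U(r)].
\]

Take $W=Y$. By (a), (b) and the Puppe sequence of $Y$, the group $[\Sigma Y,U(r)]$ is finite of order prime to $p$, and $[Y,U(r)]$ has no element of order $p$. So every vector bundle on $X_1$ is trivial, and $gsr(B)=1$. Taking $W=\Sp^3$ shows in the same way that $gsr(D)=1$.

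Taking $W=\Sp^4$ gives $\pi_0U_r(D)=\pi_5U(r)\otimes\Z/p$. This is zero for $r\le2$ and stable for $r\ge3$. So $\inj_0(D)=1$, and $gsr(\T D)=1$.

Finally, $W=\Sp^{2p+1}$ gives $[X,BU(r)]=\pi_{2p+2}U(r)\otimes\Z/p$. This vanishes for $r>p+1$. It is $\Z/p$ for $r=p+1$, because $\pi_{2n}U(n)=\Z/n!$ \cite{bott}. So $p+1$ is the largest rank of a nontrivial stably trivial bundle on $X$, and $gsr(A)=p+3$.
\end{proof}

The next two examples concern the hypothesis \eqref{eq:sum}. The first uses the step function algebras of Brown and Pedersen \cite[Section 4]{brown}.

\begin{ex}
Let $S,S'$ be disjoint countable dense subsets of $(0,1)$. Consider right-continuous functions on $[0,1]$ that have left limits. Let $B$, $C$ and $D$ consist of those that are continuous outside $S$, $S'$ and $S\cup S'$ respectively. Step functions are dense in each of these algebras, so they are AF, while $A=B\cap C=C[0,1]$.

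Let $f\in D$ be a step function with $\|f\|\le1$. Its jumps in $S$ can be reproduced by a piecewise linear $b\in B$ supported on short disjoint intervals, with $\|b\|\le2$. Then $f-b\in C$. Successive approximation gives $B+C=D$, although neither inclusion is surjective.

After tensoring with $C[0,1]$, we have $tsr(A)=2$ and $tsr(B)=tsr(C)=1$. Thus the Brown--Pedersen inequality fails under \eqref{eq:sum}, while the homotopical estimates continue to hold.
\end{ex}

\begin{ex}\label{ex:dense}
For every compact metrizable $X$, there are commutative AF-algebras $B,C\subset D$ with $B+C$ dense in $D$ and $B\cap C\cong C(X)$. Here $csr(B)=csr(C)=1$ and $csr(\T D)=2$, while $gsr(C(X))$ can be arbitrarily large by Example \ref{ex:moore}.
\end{ex}
\begin{proof}
Choose a continuous surjection $q$ from the Cantor set $K$ onto $X$. Let $L=\{(a,a')\in K^2:q(a)=q(a')\}$, with coordinate projections $p_-$ and $p_+$. Let $D$ consist of the sequences $(f_n)_{n\in\Z}$ in $C(L)$ for which there is $g\in C(K)$ with $f_n\to g\circ p_\pm$ as $n\to\pm\infty$. Define $B$ by the conditions $f_{2n}=f_{2n+1}$, and $C$ by the conditions $f_{2n-1}=f_{2n}$.

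Each of these three algebras is an extension of $C(K)$ by a copy of $c_0(\Z,C(L))$, and is therefore AF. Moreover, $B\cap C\cong\{g:g\circ p_-=g\circ p_+\}\cong C(X)$.

A bounded functional on $D$ that annihilates $B+C$ restricts on $c_0(\Z,C(L))$ to a summable sequence of measures $\nu_n$ with $\nu_n+\nu_{n+1}=0$ for all $n$. So this restriction is zero. Since $B$ maps onto $C(K)$, the functional is zero. Hence $B+C$ is dense.
\end{proof}

\subsection{A Noncommutative Example}
Lemma \ref{lem:atoms} shows that $\kappa$ can be much larger than $gsr$, since $gsr(E)=1$ and $\kappa(E)=j+1$. We finish by showing that it can be much smaller than $csr$.

\begin{ex}
Let $m\ge2$, let $F=C(Z_{4m-2})$, and let $\phi:F\to M_2(F)$ be the corner embedding. Put $R=M(\phi^+)$. Since $\phi$ induces isomorphisms in K-theory, $K_1(R)=0$. By \eqref{eq:rational}, $\kappa(F^+)=1$ and all the groups $U_r(M_2(F)^+)$ are connected. So Theorem \ref{thm:B} gives $gsr(R)=1$, and hence $\kappa(R)=1$.

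On the other hand, $\pi_1V_m(F^+)=0$, while $\pi_1V_m(M_2(F))$ contains
\[
\pi_{4m-1}\big(U(2m)/U(2m-2)\big)\otimes\Q=\Q.
\]
Thus $csr(R)\ge\lambda\ge m+1$.

Now let $A$ be the mapping cone of a composite $R\to\C\to C(\T)$ of unital maps. The estimate \eqref{eq:V3} does not apply, and the bound in \eqref{eq:V1} is at least $m+1$. Theorem \ref{thm:B} gives $gsr(A)=1$.
\end{ex}

\end{document}
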